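\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\db}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{The exact error of Navier's wall law\\ at a random boundary, for arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper determines the accuracy of Navier's wall law for a steady Navier--Stokes flow in a plane channel with random roughness of size $\eps$. We justify the law for every value of the flux, with no regularity assumption on the walls. When the roughness has a finite range of dependence, the squared $L^2$ error per unit length is $A\,\eps^3|\ln\eps|+O(\eps^3)$, and no deterministic approximation has a smaller leading term. The constant $A$ is positive unless both walls are flat. Earlier results, notably \cite{BG,GV}, gave upper bounds for small flux.

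\tableofcontents

\section{Introduction}

A grid adapted to the bulk of a flow does not see the asperities of the walls. A wall law replaces the true wall by a flat one, and compensates by changing the boundary condition. One then wants to know for which flows this substitution is legitimate, and how much accuracy it costs.

We study these questions for the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&u\cdot\na u+\na p-\nu\Delta u=0,\quad \operatorname{div}u=0\quad\text{in }\Omega^\eps,\\
&u|_{\pa\Omega^\eps}=0,\qquad \textstyle\int u_1\,dx_2=\phi .
\end{aligned}
\right.
\end{equation}
Here $\nu>0$ is the viscosity and $\phi>0$ is the flux. The channel $\Omega^\eps$ lies between $\Omega=\R\times(0,1)$ and $\R\times(-\eps,1+\eps)$. The Dirichlet wall law imposes no slip on $\pa\Omega$. It leads to the Poiseuille flow
\[
u^0=(U(x_2),0),\qquad U(x_2)=6\phi\,x_2(1-x_2),
\]
which we extend by zero outside $\Omega$. Navier's wall law imposes instead
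\begin{equation}\label{Navier}
v_2|_{\pa\Omega}=0,\qquad v_1=\eps\alpha_l\,\pa_2v_1\ \text{ at }x_2=0,\qquad v_1=-\eps\alpha_u\,\pa_2v_1\ \text{ at }x_2=1,
\end{equation}
where $\alpha_l,\alpha_u$ depend on the roughness.

For periodic roughness, J\"ager and Mikeli\'c \cite{JM} proved that \eqref{Navier} gives an $L^2$ error $O(\eps^{3/2})$. Basson and G\'erard-Varet \cite{BG} treated stationary random Lipschitz graphs, and obtained $o(\eps)$ in quadratic mean. G\'erard-Varet \cite{GV} improved this to $O(\eps^{3/2}|\ln\eps|^{1/2})$ for H\"older $C^2$ graphs with a finite range of dependence. His proof rests on a central limit theorem for the boundary layer, whose variance is only shown to be nonnegative. It therefore leaves open whether the logarithm is really there. The boundary layer was later constructed without probability, by G\'erard-Varet and Masmoudi \cite{GM} for Lipschitz graphs and by Higaki, Prange and Zhuge \cite{HPZ} for John domains. Higaki, Lu and Zhuge \cite{HLZ} obtained the rate $O(\eps^{3/2})$ in three-dimensional pipes of John type, with exponential or Gaussian tails under functional inequalities. They ask whether such tails hold under a finite range of dependence.

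\emph{All these justifications of the wall law assume a small flux.} Our results hold for any flux and for arbitrarily irregular walls. In short:
\begin{enumerate}
\item For stationary roughness, the error of Navier's law is $o(\eps)$ almost surely.
\item Under a finite range of dependence, the error is equivalent to $\sqrt A\,\eps^{3/2}|\ln\eps|^{1/2}$ and has Gaussian tails. Moreover $A>0$ for \emph{every} such roughness that is not flat.
\end{enumerate}

There are three difficulties. First, at large flux the linearized equations are not coercive. We rely on their invertibility in the flat channel, proved by Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} after an idea of McLeod, and we transfer it to $\Omega^\eps$. Second, the pressure cannot be estimated near an arbitrary wall, so we work with stream functions throughout.

The third and main difficulty is the positivity of $A$. A finite range of dependence does not by itself exclude a zero limiting variance, as the derivative of a smooth process with finite range shows. We use the long range of the Stokes kernel. If the effect of local changes of the wall has $k$ vanishing moments, then two distant changes interact through their moments of order $k$. A zero variance forces this interaction to vanish. By induction all moments vanish, and a unique continuation argument shows that the wall is flat.

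Section \ref{secres} states the results. Section \ref{secdir} constructs the flow, Section \ref{secbl} studies the boundary layer, and Section \ref{secnav} computes the error. Section \ref{secopt} proves that $A>0$.

\section{Statement of the results}\label{secres}

\subsection{Modeling of the rough domain}

A \emph{wall} is any open set $\omega$ with $\{y_2>0\}\subset\omega\subset\{y_2>-1\}$. It represents the region occupied by the fluid. The walls of \cite{BG,GV} are epigraphs. We call $\omega$ \emph{flat} if its connected component containing $\{y_2>0\}$ is a half-plane. Given two walls $\omega_l,\omega_u$, we set
\[
\Omega^\eps=\Big\{x:\ \frac x\eps\in\omega_l,\ \ \Big(\frac{x_1}\eps,\frac{1-x_2}\eps\Big)\in\omega_u\Big\},\qquad \Omega(R)=(-R,R)\times(0,1).
\]

Functions of $H^2_0$ are always extended by zero, and $\na^\perp=(\pa_2,-\pa_1)$. Let $X^\eps$ be the space of $\Psi\in H^2_{uloc}(\R^2)$ such that $\chi(x_1)\Psi\in H^2_0(\Omega^\eps)$ for all $\chi\in C_c^\infty(\R)$. A \emph{solution} of \eqref{NS} is a field $u=u^0+\na^\perp\Psi$, with $\Psi\in X^\eps$, such that
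\[
\int(\nu\na u-u\otimes u):\na\na^\perp\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(\Omega^\eps).
\]
The stream function of $u$ thus equals $0$ on the lower solid and $\phi$ on the upper one. For Lipschitz graphs this is the usual notion of weak solution in $H^1_{uloc}$. If a solid has detached pieces, the definition also forbids a net flux between them; the reader may keep connected solids in mind.

Let $P$ be the set of walls. For $O\subset\R$ open, let $\cF_O$ be the $\sigma$-algebra generated by the events $\{K\subset\omega\}$, with $K$ compact in $O\times\R$. Then $(P,\cF_\R)$ is a standard Borel space. A random wall is \emph{stationary} if its law $\pi$ is invariant under the translations $\tau_h\omega=\omega-he_1$, $h\in\R$. For quantitative results we use the independence assumption of \cite{GV}:
\[
\text{(H)}\qquad\text{there is $\kappa>0$ such that $\cF_{(-\infty,t)}$ and $\cF_{(t+\kappa,\infty)}$ are independent for all $t$.}
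\]
By iteration, the $\sigma$-algebras of intervals at mutual distance at least $\kappa$ are then mutually independent. Nothing is assumed on the joint law of $\omega_l$ and $\omega_u$.

For $J\subset\R$ closed, $\omega^J=\omega\setminus(J\times(-\infty,0])$ is the wall \emph{flattened over} $J$. The map $\omega\mapsto\omega^J$ generates $\cF_{J^c}$. Two walls \emph{agree outside} $J$ if their flattenings over $J$ coincide.

We write $\jb t=(1+t^2)^{1/2}$. In the theorems, constants depend only on $\nu$, $\phi$ and $\kappa$.

\subsection{Main results}

\subsubsection{Dirichlet wall law}

\begin{theorem}\label{thdir}
For all $\nu,\phi>0$ there are $c_0,\eps_0,C>0$ with the following property. For $\eps<\eps_0$ and any pair of walls, \eqref{NS} has a unique solution $u^\eps=u^0+\na^\perp\Psi^\eps$ with $\|\Psi^\eps\|_{H^2_{uloc}}\le c_0$. It depends measurably on the walls, and
\[
\|\Psi^\eps\|_{H^2_{uloc}}\le C\sqrt\eps,\qquad \|\Psi^\eps\|_{H^1_{uloc}}\le C\eps .
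\]
\end{theorem}

In particular, the Dirichlet law has an error $O(\eps)$ in $L^2_{uloc}$.

\subsubsection{Navier's wall law}

In Section \ref{secbl} we associate with each wall $\omega$ a boundary layer $\psi=\psi_\omega$. It satisfies
\begin{equation}\label{BL}
\Delta^2\big(\psi+\tfrac12(y_2)_+^2\big)=0\ \text{ in }\omega,\qquad \psi\in H^2_{0,loc}(\omega),\qquad \na\psi\in H^1_{uloc}(\R^2).
\end{equation}
Let $g=g_\omega=\na\psi(\cdot,0)$. Its second component $g_2$ is the local slip. For a stationary wall, the slip coefficient is the ergodic average
\[
\alpha(\omega)=\lim_{n\to\infty}\frac1n\int_0^ng_2 .
\]
It is bounded by an absolute constant, and it is deterministic under (H). For small $\eps$, there is a unique parallel flow $v^\eps$ with quadratic profile and flux $\phi$ that satisfies \eqref{Navier} with $\alpha_{l,u}=\alpha(\omega_{l,u})$. It solves the Navier--Stokes equations in $\Omega$. We measure the error by
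\[
\cE^\eps(R)=\frac1{2R}\int_{\Omega(R)}|u^\eps-v^\eps|^2 .
\]
The main theorem of \cite{BG} states that $\sup_{R\ge1}\E\,\cE^\eps(R)=o(\eps^2)$ for Lipschitz graphs and small $\phi$.

\begin{theorem}\label{thas}
For any $\phi>0$ and any stationary walls, $\eps^{-2}\sup_{R\ge1}\cE^\eps(R)\to0$ as $\eps\to0$, almost surely and in $L^p$ for all $p<\infty$.
\end{theorem}

\begin{theorem}\label{thsharp}
Let $\phi>0$ be arbitrary, and let both walls be stationary and satisfy \emph{(H)}. For each wall, the limit
\[
\sigma^2=\lim_{n\to\infty}\frac1n\operatorname{Var}\int_0^ng_2
\]
exists. Set $A=\frac{18}{\pi}\,\phi^2(\sigma_l^2+\sigma_u^2)$. Then for small $\eps$, uniformly in $R\ge1$,
\begin{equation}\label{sharp}
\Big(\E\,\big|\cE^\eps(R)-A\,\eps^3|\ln\eps|\big|^2\Big)^{1/2}\le C\eps^3,\qquad
\E\exp\Big(\frac{\cE^\eps(R)}{C\eps^3|\ln\eps|}\Big)\le2 .
\end{equation}
Moreover, every deterministic field $V\in L^2(\Omega(R))^2$ satisfies
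\begin{equation}\label{best}
\frac1{2R}\,\E\int_{\Omega(R)}|u^\eps-V|^2\ \ge\ A\,\eps^3|\ln\eps|-C\eps^3 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thpos}
For a stationary wall satisfying \emph{(H)}, $\sigma=0$ if and only if the wall is almost surely flat.
\end{theorem}

Two comments are in order.
\begin{enumerate}
\item By Theorems \ref{thsharp} and \ref{thpos}, the logarithm of \cite{GV} is present for every non-flat roughness satisfying (H). By \eqref{best}, no deterministic wall law, of any order, improves on Navier's law in this norm, even by a constant factor.
\item For small flux and Lipschitz graphs, $u^\eps$ is the solution of \cite{BG}, by the uniqueness theorem of that paper. For large flux, we prove uniqueness only in a ball whose radius is independent of $\eps$. Uniqueness among all bounded solutions is open even for flat walls, where it is tied to Leray's problem; see \cite{LS,GGKRS} and, for pipes, \cite{SWX}. We do not settle it.
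\end{enumerate}

\section{Justification of Dirichlet wall law}\label{secdir}

Define
\begin{align*}
\cA(\Psi,\zeta)&=\nu\int\na^2\Psi:\na^2\zeta+\int\big(u^0\cdot\na\na^\perp\Psi+\na^\perp\Psi\cdot\na u^0\big)\cdot\na^\perp\zeta,\\
N(\Psi)(\zeta)&=\int\na^\perp\Psi\otimes\na^\perp\Psi:\na\na^\perp\zeta .
\end{align*}
After an integration by parts in $\int_\Omega U'\pa_2^2\zeta$, system \eqref{NS} reads
\begin{equation}\label{NS2}
\cA(\Psi,\cdot)=F_1+F_2+N(\Psi),
\end{equation}
where
\[
F_1(\zeta)=6\nu\phi\int\big(\pa_2\zeta(x_1,0)+\pa_2\zeta(x_1,1)\big)dx_1,\quad
F_2(\zeta)=12\nu\phi\int\big(\zeta(x_1,0)-\zeta(x_1,1)\big)dx_1 .
\]

\subsection{Linear problem}

We use the following result \cite[Theorem 1]{GGKRS}. \emph{For all $\nu,\phi>0$ and $f\in L^2(\Omega)^2$, the system
\[
-\nu\Delta w+u^0\cdot\na w+w\cdot\na u^0+\na q=f,\qquad\operatorname{div}w=0
\]
has a unique solution with $w\in H^2\cap H^1_0(\Omega)$ and $\na q\in L^2(\Omega)$, and $\|w\|_{H^2}\le C\|f\|_{L^2}$.}

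It implies that $\cA$ defines an isomorphism from $H^2_0(\Omega)$ to $H^{-2}(\Omega)$. Indeed, given $F$, one first solves $\nu\Delta^2\Psi=F$. The convective terms of $\na^\perp\Psi$ are in $L^2$, and the quoted result removes them. Injectivity follows from the same result, because elements of the kernel are in $H^3(\Omega)$ by elliptic regularity.

Let $\rho_t(x_1)=e^{-\delta\jb{x_1-t}}$. The form $\cA(\rho_t^{-1}\Psi,\rho_t\zeta)$ differs from $\cA$ by lower order terms of size $O(\delta)$. We fix $\delta>0$ so small that it is still an isomorphism on $H^2_0(\Omega)$, uniformly in $t$. By elliptic regularity, its inverse and that of its adjoint are bounded from $H^{-1}(\Omega)$ to $H^3(\Omega)$. Set
\[
\|\Psi\|_{j,t}=\|\rho_t\Psi\|_{H^j},\qquad
\|F\|_{-j,t}=\sup\big\{F(\rho_t\zeta):\ \zeta\in C_c^\infty(\Omega^\eps),\ \|\zeta\|_{H^j}\le1\big\}.
\]
The norm $\sup_t\|\cdot\|_{j,t}$ is equivalent to that of $H^j_{uloc}$. We denote by $T_0F$ the solution of the flat problem: $\rho_tT_0F\in H^2_0(\Omega)$ and $\cA(T_0F,\cdot)=F$ on $C_c^\infty(\Omega)$.

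\begin{lemma}\label{lemlin}
Let $\eps$ be small and $\|F\|_{-2,t}<\infty$. There is a unique $T_\eps F$ such that $\rho_tT_\eps F\in H^2_0(\Omega^\eps)$ and $\cA(T_\eps F,\cdot)=F$ on $C_c^\infty(\Omega^\eps)$. Uniformly in $t$ and in the walls:
\begin{itemize}
\item[(a)] $\|T_\eps F\|_{2,t}\le C\|F\|_{-2,t}$;
\item[(b)] $\|T_\eps F\|_{1,t}\le C\sqrt\eps\,\|F\|_{-2,t}$ if $F$ vanishes on $C_c^\infty(\Omega)$;
\item[(c)] $\|T_\eps F-T_0F\|_{2,t}\le C\sqrt\eps\,\|F\|_{-1,t}$.
\end{itemize}
\end{lemma}

\begin{proof}
We view the flat problem as a Galerkin approximation of the rough one, and adapt the duality argument of Schatz \cite{Sch}. After conjugation by $\rho_t$ we may use unweighted norms. We keep the letter $\cA$ for the conjugated form.

A cutoff in $x_2$ at scale $\eps$ splits any $\zeta\in H^2_0(\Omega^\eps)$ as $\zeta'+\zeta''$, where $\zeta'\in H^2_0(\Omega)$ and $\zeta''$ is supported in $\Sigma=\{\operatorname{dist}(x,\pa\Omega)\le\eps\}$. Since $\zeta$ vanishes for $x_2\notin(-\eps,1+\eps)$, Poincar\'e's inequality on vertical segments gives
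\[
\|\zeta''\|_{2}+\eps^{-1}\|\zeta''\|_{1}\le C\|\zeta\|_2 .
\]
Also $\|Z\|_{H^2(\Omega\cap\Sigma)}\le C\sqrt\eps\,\|Z\|_{H^3(\Omega)}$. Hence $Z=T_0F$ satisfies
\begin{equation}\label{consist}
|F(\zeta)-\cA(Z,\zeta)|=|F(\zeta'')-\cA(Z,\zeta'')|\le C\sqrt\eps\,\|F\|_{-1}\|\zeta\|_2 .
\end{equation}
The same bound holds for the adjoint problem.

Let $\Psi\in H^2_0(\Omega^\eps)$ and $F=\cA(\Psi,\cdot)$. Let $Z$ solve the flat adjoint problem with source $(\Psi,\cdot)_{H^1}$, so that $\|Z\|_2\le C\|\Psi\|_1$. By \eqref{consist} for the adjoint,
\begin{equation}\label{dual}
\|\Psi\|_1^2\le|F(Z)|+C\sqrt\eps\,\|\Psi\|_1\|\Psi\|_2 .
\end{equation}
The energy estimate gives $\|\Psi\|_2\le C(\|F\|_{-2}+\|\Psi\|_1)$. For small $\eps$, these inequalities yield $\|\Psi\|_2\le C\|F\|_{-2}$. The adjoint obeys the same estimate, so $\cA$ is an isomorphism on $H^2_0(\Omega^\eps)$ and (a) holds. In case (b), $F(Z)=0$ in \eqref{dual}. Finally, (c) follows from (a) and \eqref{consist}.
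\end{proof}

\subsection{Nonlinear problem}

We prove Theorem \ref{thdir}. Poincar\'e's inequality on vertical segments and the Gagliardo--Nirenberg inequality give
\begin{equation}\label{sources}
\begin{gathered}
\|F_1\|_{-2,t}\le C\eps^{1/2},\qquad\|F_2\|_{-2,t}\le C\eps^{3/2},\\
\|N(\Psi)\|_{-2,t}\le C\|\na\Psi\|_{L^4_{uloc}}^2\le C\|\Psi\|_{H^1_{uloc}}\|\Psi\|_{H^2_{uloc}} .
\end{gathered}
\end{equation}
By Lemma \ref{lemlin}(a), the map $\Psi\mapsto T_\eps(F_1+F_2+N(\Psi))$ is a contraction of a ball of $X^\eps$ of small fixed radius $c_0$, once $\eps$ is small. Its fixed point satisfies $\|\Psi^\eps\|_{H^2_{uloc}}\le C\sqrt\eps$. Applying (b) to $F_1+F_2$ and (a) to $N(\Psi^\eps)$ gives $\|\Psi^\eps\|_{H^1_{uloc}}\le C\eps$. For later use, we note that
\begin{equation}\label{Nsmall}
\|N(\Psi^\eps)\|_{-2,t}\le C\eps^{3/2}.
\end{equation}

It remains to check measurability. Fix a countable family of test functions which, for each finite union of rational discs, contains a dense subset of $H^2_0$ of that union. The space $H^2_0(\Omega^\eps)$ is the closed span of the members supported in $\Omega^\eps$. The orthogonal projection onto it is therefore a strong limit of measurable projections of finite rank. The solution is obtained from this projection by inverting measurable operators and by a convergent iteration, so it is measurable. The same argument applies to the boundary layers below. \qed

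\section{The boundary layer analysis}\label{secbl}

\subsection{Reduction to a strip}

As in \cite{GM}, we replace the upper half-plane by a Dirichlet-to-Neumann operator. Let $S=\R\times(-1,0)$, and let $V_\omega$ be the closure in $H^2(S)$ of the restrictions of $C_c^\infty(\omega)$. This space is stable under multiplication by functions of $C_c^\infty(\R)$ in the variable $y_1$. Write $\gamma\psi=\na\psi(\cdot,0)$, and let $|D|$ be the Fourier multiplier with symbol $|\xi|$. Its kernel is $-1/(\pi z^2)$ away from $z=0$. We set
\begin{gather*}
q(\psi,\zeta)=\int_S(\pa_2^2-\pa_1^2)\psi\,(\pa_2^2-\pa_1^2)\zeta+4\,\pa_1\pa_2\psi\,\pa_1\pa_2\zeta,\\
a(\psi,\zeta)=q(\psi,\zeta)+2\jb{\gamma\psi,|D|\gamma\zeta},\qquad\lambda(\zeta)=\int\pa_2\zeta(y_1,0)\,dy_1 .
\end{gather*}
We extend $\psi\in V_\omega$ by zero below $S$, and above $S$ by the biharmonic function
\[
\hat\psi(\xi,y_2)=\big((1+|\xi|y_2)\,\hat\psi(\xi,0)+y_2\,\pa_2\hat\psi(\xi,0)\big)e^{-|\xi|y_2}.
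\]
The extension belongs to $H^2_{0,loc}(\omega)$. For $h>0$,
\begin{equation}\label{poisson}
\na\psi(\cdot,h)=G_h*\gamma\psi,\qquad
\hat G_h(\xi)=e^{-|\xi|h}\begin{pmatrix}1+|\xi|h&i\xi h\\ i\xi h&1-|\xi|h\end{pmatrix}.
\end{equation}
Here $G_h(z)=h^{-1}G_1(z/h)$, $|G_1^{(j)}(z)|\le C_j\jb z^{-2-j}$ and $\int G_h=I$.

By Plancherel's theorem, the integrand of $q(\psi,\zeta)$ has integral $2\jb{\gamma\psi,|D|\gamma\zeta}$ over $\{y_2>0\}$. Its integral over $\R^2$ is that of $\na^2\psi:\na^2\zeta$. Thus
\begin{equation}\label{plane}
a(\psi,\zeta)=\int_{\R^2}\na^2\psi:\na^2\zeta\qquad\text{for $\zeta=\psi$ and for $\zeta\in C_c^\infty(\R^2)$.}
\end{equation}
In particular $a(\psi,\psi)\ge c\|\psi\|^2_{H^2(S)}$, with $c$ independent of $\omega$. By a partition of unity, the extension, \eqref{poisson}, and \eqref{plane} for test functions remain valid when $\psi$ is locally in $V_\omega$ with uniformly bounded local norms. So we shall solve \eqref{BL} in the form
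\begin{equation}\label{BL2}
a(\psi,\zeta)=\lambda(\zeta)\qquad\text{for all compactly supported }\zeta\in V_\omega .
\end{equation}

\subsection{Well-posedness}

The next lemma says that the inverse of $a$ inherits the decay of its kernel, in the spirit of Jaffard \cite{Ja}. Section \ref{secopt} will need it for slightly more general forms.

Let $M\ge2$ and $L\ge1$. Let $\Lambda$ be a Fourier multiplier whose symbol is even and lies between $0$ and $|\xi|$. Let $\mathcal K$ be its kernel, and let $a_\Lambda=q+2\jb{\gamma\cdot,\Lambda\gamma\cdot}$. We assume that $z^2\mathcal K(z)$ is a function, and that
\begin{equation}\label{kernel}
|z^2\mathcal K(z)|\le C_0(1+|z|/L)^{2-M},\qquad a_\Lambda(\zeta,\zeta)\ge C_0^{-1}\|\zeta\|^2_{H^2(S)}\ \text{ on }V_\omega .
\end{equation}
Put $I_m=(mL-L,mL+L)$ and $K(m)=\jb m^{-M}$ for $m\in\Z$.

\begin{lemma}\label{lemloc}
Let $b_m$ be the $H^2$ norm of a function $w$ on $S\cap\{|y_1-mL|<L/2\}$, and assume that $\sum\jb m^{-2}b_m<\infty$. Let $E\subset\Z$. Suppose that for each $m\notin E$:
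\begin{itemize}
\item $\chi w\in V_\omega$ for all $\chi\in C_c^\infty(I_m)$;
\item $|a_\Lambda(w,\zeta)|\le f_m\|\zeta\|_{H^2}$ for all $\zeta\in V_\omega$ with compact support over $I_m$.
\end{itemize}
If $L\ge L_0(M,C_0)$, then $b\le C(M,C_0)\,K*(f1_{E^c}+b1_E)$.
\end{lemma}

\begin{proof}
Let $m\notin E$. Take $\chi\in C_c^\infty(I_m)$ equal to $1$ for $|y_1-mL|\le L/2$, with $|\chi^{(j)}|\le C_jL^{-j}$. We claim that
\begin{equation}\label{IMS}
|a_\Lambda(\chi w,\chi w)-a_\Lambda(w,\chi^2w)|\le CL^{-1}(K*b)_m^2 .
\end{equation}
For the form $q$, this is Leibniz's rule. For the nonlocal part, write $h=\gamma w$, so that $\gamma(\chi w)=\chi h+\chi'w(\cdot,0)e_1$. The terms without $\chi'$ are
\[
\jb{\chi h,\Lambda\chi h}-\jb{h,\Lambda\chi^2h}=-\frac12\iint\mathcal K(x-y)\big(\chi(x)-\chi(y)\big)^2h(x)\cdot h(y)\,dx\,dy .
\]
The kernel of this integral vanishes unless $x$ or $y$ is in $I_m$, and it is $O(L^{-2}K(m-m'))$ on $I_m\times I_{m'}$. So these terms satisfy \eqref{IMS}. Each remaining term has a factor supported in $I_m$, of $H^{1/2}$ norm at most $CL^{-1}(K*b)_m$. We cut the other factor at distance $L$ from $I_m$. The near part is handled by the bound on the symbol, and the far part by the bound on the kernel. This proves \eqref{IMS}.

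By coercivity, $b_m\le Cf_m+CL^{-1/2}(K*b)_m$ for $m\notin E$. Hence, on all of $\Z$,
\[
b\le C(f1_{E^c}+b1_E)+CL^{-1/2}K*b .
\]
Since $K*K\le CK$ and $K*b$ is finite, we can iterate this inequality when $L$ is large. The lemma follows.
\end{proof}

For $M=2$, condition \eqref{kernel} does not involve $L$, and we use blocks of the fixed length $L_0$. Write $|w|_j$ for the $H^2$ norm of $w$ on $S\cap\{|y_1-j|<1\}$.

\begin{proposition}\label{propbl}
For every wall, \eqref{BL2} has a unique solution $\psi_\omega$ that is locally in $V_\omega$ and satisfies $\sum\jb j^{-2}|\psi_\omega|_j<\infty$. One has $\sup_j|\psi_\omega|_j\le C$. If $\omega$ and $\omega'$ agree outside $J$, then
\begin{equation}\label{sens}
|\psi_\omega-\psi_{\omega'}|_j\le C\sum_{i\in\Z,\ \operatorname{dist}(i,J)\le1}\jb{i-j}^{-2}.
\end{equation}
The same holds for any form $a_\Lambda$ satisfying \eqref{kernel} with $M=2$.
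\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lemloc} with $f=0$ and $E=\emptyset$. For existence, solve in $V_\omega$ the problem with source $\zeta\mapsto\lambda(\chi(\cdot/n)\zeta)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. By the lemma, these solutions are bounded on unit cells, uniformly in $n$, and form a Cauchy sequence on each cell. Their limit solves \eqref{BL2}. For \eqref{sens}, apply the lemma to $\psi_\omega-\psi_{\omega'}$, with $f=0$ and $E=\{m:I_m\cap J\neq\emptyset\}$.
\end{proof}

By uniqueness, $\psi_{\tau_h\omega}(y)=\psi_\omega(y_1+h,y_2)$. By \eqref{poisson}, uniformly in $\omega$,
\begin{equation}\label{growth}
\|\na\psi\|_{H^1_{uloc}(\R^2)}+\|\psi(\cdot,0)\|_{L^\infty}\le C,\qquad|\na^j\psi(y)|\le C_j\,y_2^{1-j}\quad(y_2\ge1,\ j\ge0).
\end{equation}

\subsection{Convergence at infinity}

Let the wall be stationary, and set $\tilde g=g-\alpha e_2$. Then $\na\psi(\cdot,h)-\alpha e_2=G_h*\tilde g$. The component $g_1$ is the derivative of a bounded function. So by the ergodic theorem, $\int_0^z\tilde g=o(|z|)$ almost surely as $|z|\to\infty$. As in \cite{BG}, an integration by parts gives
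\[
(G_h*\tilde g)(0)=\int G_h'(-z)\Big(\int_0^z\tilde g\Big)dz\longrightarrow0\qquad(h\to\infty).
\]
Hence the bounded stationary processes $M_h(y_1)=\sup_{y_2\ge h}|\na\psi(y)-\alpha e_2|$, $h\ge1$, satisfy $M_h(0)\to0$ almost surely. The ergodic theorem for $M_h^2$ and dominated convergence now give
\begin{equation}\label{ergodic}
\lim_{h\to\infty}\ \lim_{n\to\infty}\ \frac1{2n}\int_{-n}^nM_h^2=0\qquad\text{almost surely.}
\end{equation}

\subsection{Fluctuations}

Assume (H) from now on in this section. We use the martingale projections of time series analysis (see \cite{Ha}):
\[
P_i=\E[\,\cdot\,|\cF_{(-\infty,i)}]-\E[\,\cdot\,|\cF_{(-\infty,i-1)}],\qquad i\in\Z .
\]
By (H) the remote past is trivial, so $Y-\E Y=\sum_iP_iY$ for $Y\in L^2(\pi)$.

Let $J_0=[-1,\kappa]$. Since $\cF_{(\kappa,\infty)}$ is independent of $\cF_{(-\infty,0)}$, the projection $P_0$ annihilates every $\cF_{J_0^c}$-measurable variable. Thus $P_0\psi=P_0(\psi_\omega-\psi_{\omega^{J_0}})$, and \eqref{sens} gives $|P_0\psi|_j\le C\jb j^{-2}$. In particular, the following property holds for $k=0$:
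\begin{equation}\label{Zk}
P_0g=(-1)^kZ^{(k)},\qquad\|\jb yZ\|_{L^2(\R)}\le C\quad\text{almost surely.}
\end{equation}
Higher values of $k$ will occur in Section \ref{secopt}. Under \eqref{Zk}, $\hat Z$ is bounded in $H^1(\R)$. Hence
\begin{equation}\label{holder}
|\hat Z(\xi)|\le C,\qquad|\xi|^{-1/2}|\hat Z(\xi)-\hat Z(0)|\ \text{ is bounded by $C$ and tends to $0$ with $\xi$.}
\end{equation}
We set $Q_k=\E[\hat Z(0)\otimes\hat Z(0)]$.

\begin{lemma}\label{lemfl}
Assume \eqref{Zk}. Let $f\in H^k(\R)^2$ satisfy $\sum_j\|f\|_{L^2(j,j+1)}<\infty$. Then, for $p\ge2$,
\begin{gather}
\Big\|\int f\cdot\tilde g\,\Big\|_{L^p(\pi)}\le C\sqrt p\,\|f^{(k)}\|_{L^2},\label{azuma}\\
\E\Big|\int f\cdot\tilde g\,\Big|^2=\frac1{2\pi}\int\xi^{2k}\,\E\big|\hat f(-\xi)\cdot\hat Z(\xi)\big|^2d\xi .\label{spectral}
\end{gather}
\end{lemma}

\begin{proof}
We have $P_i\int f\cdot g=\big(\int f^{(k)}(i+y)\cdot Z(y)\,dy\big)\circ\tau_i$. Its square is at most $C\int|f^{(k)}(i+y)|^2\jb y^{-2}dy$. These deterministic bounds sum to at most $C\|f^{(k)}\|^2_{L^2}$, so \eqref{azuma} follows from the Azuma--Hoeffding inequality \cite{Az}.

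By orthogonality, the variance is $\sum_i\E|\int f^{(k)}(i+y)\cdot Z(y)\,dy|^2$. By stationarity, it does not change when $f$ is translated. Averaging over translations in $(0,1)$ turns the sum into an integral, and Plancherel's theorem gives \eqref{spectral}.
\end{proof}

Take $k=0$. Then $Z_1$ is the derivative of $P_0\psi(\cdot,0)$, which decays, so $\hat Z_1(0)=0$. Formula \eqref{spectral} with $f=1_{(0,n)}e_2$ shows that $\sigma^2$ exists, and that
\begin{equation}\label{Q0}
Q_0=\sigma^2\,e_2\otimes e_2 .
\end{equation}

\begin{proposition}\label{propfl}
For $h,n\ge1$ and $p\ge2$, the process $X=G_h*\tilde g$ satisfies $\|X(y_1)\|_{L^p(\pi)}\le C\sqrt{p/h}$ and
\[
\Big\|\frac1{2n}\int_{-n}^n|X|^2-\frac{\sigma^2}{2\pi h}\Big\|_{L^2(\pi)}\le C\big(h^{-3/2}+h^{-3/4}n^{-1/4}\big).
\]
\end{proposition}

\begin{proof}
The first bound is \eqref{azuma}. Next,
\[
\int|\hat G_he_2|^2d\xi=\frac2h\int_0^\infty\big(t^2+(1-t)^2\big)e^{-2t}dt=\frac1h .
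\]
So \eqref{holder}, \eqref{spectral} and \eqref{Q0} give $\E|X|^2=\sigma^2/(2\pi h)+O(h^{-3/2})$.

For $r\ge h$, define $X^r(y_1)$ by restricting the kernel $G_h$ to $(-r,r)$ and flattening the wall outside $(y_1-2r,y_1+2r)$. By \eqref{azuma} and \eqref{sens},
\[
\|X-X^r\|_{L^4(\pi)}\le C(hr^{-3/2}+r^{-1})\le Cr^{-1/2}.
\]
The variables $X^r(0)$ and $X^r(z)$ are independent when $|z|=4r+\kappa$. Therefore
\[
\big|\operatorname{Cov}\big(|X(0)|^2,|X(z)|^2\big)\big|\le Ch^{-3/2}|z|^{-1/2}.
\]
For $|z|\le4h+\kappa$, the same inequality follows from the $L^4$ bound alone. Integrating it, we see that the average of $|X|^2$ over $(-n,n)$ has variance at most $Ch^{-3/2}n^{-1/2}$.
\end{proof}

\section{Justification of Navier's law}\label{secnav}

\subsection{Approximation of $u^\eps$}

Let $\psi_l,\psi_u$ be the boundary layers of the two walls. For $x\in\Omega$, set $d(x)=\eps+\operatorname{dist}(x,\pa\Omega)$ and
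\[
W(x)=\begin{cases}
(\pa_2\psi_l-\alpha_l,\,-\pa_1\psi_l)\big(\frac{x_1}\eps,\frac{x_2}\eps\big),&x_2<\frac12,\\[3pt]
(\pa_2\psi_u-\alpha_u,\,\pa_1\psi_u)\big(\frac{x_1}\eps,\frac{1-x_2}\eps\big),&x_2>\frac12 .
\end{cases}
\]
The next estimate is deterministic. It uses only the boundedness of $\alpha_l$ and $\alpha_u$.

\begin{proposition}\label{propexp}
In $\Omega$, one has $u^\eps-v^\eps=6\phi\eps W+r$, where for all $t$
\begin{equation}\label{rem}
\|\rho_t\,r/d\|_{L^2(\Omega)}\le C\eps^{3/2}+C\eps\,\|\rho_t\,d^{1/4}W\|_{L^2(\Omega)} .
\end{equation}
\end{proposition}

\begin{proof}
We display only the terms coming from the lower wall. Those from the upper wall, denoted by dots, are obtained by the reflection $\Psi\mapsto-\Psi(x_1,1-x_2)$.

Let $\eta(x_2)$ be smooth, equal to $1$ for $x_2\le\frac14$ and to $0$ for $x_2\ge\frac12$. Let $B_l(x)=\eps^2\psi_l(x/\eps)$. Then $\eta B_l\in X^\eps$. By \eqref{plane} and \eqref{BL2},
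\[
\cA(\eta B_l,\zeta)=\nu\int\pa_2\zeta(x_1,0)\,dx_1+\cR[B_l](\zeta),
\]
where
\begin{align*}
\cR[B](\zeta)={}&\nu\int_\Omega\na^2(\eta B):\na^2\zeta-\na^2B:\na^2(\eta\zeta)\\
&+\int_\Omega\big(u^0\cdot\na\na^\perp(\eta B)+\na^\perp(\eta B)\cdot\na u^0\big)\cdot\na^\perp\zeta .
\end{align*}
After cancellation, each term of the first integral contains $\eta'$ or $\eta''$. On their support, $B_l$ and all its derivatives are $O(\eps)$, by \eqref{growth}. By \eqref{growth} again, $x_2|\na^2B_l|+|\na B_l|$ is $O(\eps)$ in $L^2_{uloc}(\Omega)$. Hence $\|\cR[B_l]\|_{-1,t}\le C\eps$. Equation \eqref{NS2} gives
\[
\Psi^\eps-6\phi\,\eta B_l-\dots=T_\eps\big(F_2+N(\Psi^\eps)-6\phi\,\cR[B_l]-\dots\big).
\]
By \eqref{sources}, \eqref{Nsmall} and Lemma \ref{lemlin}(a),(c),
\begin{equation}\label{exp}
\Psi^\eps=6\phi\big(\eta B_l-T_0\cR[B_l]\big)+\dots+O(\eps^{3/2})\qquad\text{in }X^\eps .
\end{equation}

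In $\Omega$, we split $B_l=\eps\alpha_lx_2+\tilde B$. For the first part,
\[
\eta x_2-T_0\cR[x_2]=x_2(1-x_2)^2,
\]
because both sides solve the homogeneous flat problem with the same boundary data. On the other hand, solving \eqref{Navier} for a quadratic profile of flux $\phi$ gives
\[
v^\eps=u^0+6\phi\eps\,\na^\perp\big(\alpha_l\,x_2(1-x_2)^2-\alpha_u\,x_2^2(1-x_2)\big)+O(\eps^2)\qquad\text{in }L^\infty(\Omega).
\]
This last error contributes $O(\eps^{3/2})$ to \eqref{rem}.

For the second part, we have in $\{0<x_2<\frac12\}$
\[
\na^\perp\tilde B=\eps W,\qquad|\tilde B|\le C\eps^2+\eps\int_0^{1/2}|W|\,dx_2\le C\eps^2+C\eps\Big(\int_0^{1/2}d^{1/2}|W|^2dx_2\Big)^{1/2}.
\]
In $\cR[\tilde B](\zeta)$ with $\zeta\in C_c^\infty(\Omega)$, one integration by parts removes the second derivatives of $\tilde B$ from the first integral. We write the second integral in divergence form and use $|u^0|\le Cx_2$. This gives
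\[
\|T_0\cR[\tilde B]\|_{2,t}\le C\big\|\rho_t(|\tilde B|+x_2|\na\tilde B|)\big\|_{L^2(0<x_2<1/2)},
\]
which is bounded by the right side of \eqref{rem}. In the lower half of $\Omega$, the difference $\na^\perp(\eta\tilde B)-\eps W$ is supported where $d\ge\frac14$, and its weighted $L^2$ norm obeys the same bound.

It remains to take $\na^\perp$ of \eqref{exp} and to apply Hardy's inequality, $\|\rho_t\na\Psi/d\|_{L^2(\Omega)}\le C\|\Psi\|_{2,t}$ for $\Psi\in X^\eps$.
\end{proof}

\subsection{Effective wall law}

For $R\ge1$, set
\[
\mathcal W(R)=\frac1{2R}\int_{\Omega(R)}|W|^2,\qquad\mathcal N(R)=\frac1{2R}\int_{-R}^R\|\rho_t\,d^{1/4}W\|^2_{L^2(\Omega)}\,dt .
\]
We average the square of \eqref{rem} over $t\in(-R,R)$, and write $W\cdot r=(dW)\cdot(r/d)$ in the cross term. This yields
\begin{equation}\label{reduce}
\frac1{2R}\int_{\Omega(R)}|r|^2+\big|\cE^\eps(R)-36\phi^2\eps^2\,\mathcal W(R)\big|\le C\eps^3+C\eps^2\mathcal N(R).
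\end{equation}

\begin{proof}[Proof of Theorem \ref{thas}]
The exponential decay of $\rho_t$ gives $\mathcal N(R)\le C\sup_{R'\ge1}\mathcal W(R')$. This supremum is bounded, by \eqref{growth}. For any $h\ge1$, the lower half of $\Omega$ contributes to it at most
\[
C\eps h+\sup_{n\ge1/\eps}\frac1{2n}\int_{-n}^nM_h^2,
\]
and similarly for the upper half. Let $\eps\to0$, then $h\to\infty$. By \eqref{ergodic} and \eqref{reduce} we obtain almost sure convergence. Dominated convergence gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsharp}]
The region $\{d<2\eps\}$ contributes $O(\eps)$ to $\mathcal W$ and $\mathcal N$, by \eqref{growth}. Elsewhere $\|W(x)\|_{L^{2p}}^2\le Cp\,\eps/d(x)$, by Proposition \ref{propfl}. Minkowski's inequality gives, for $p\ge1$,
\[
\|\mathcal N(R)\|_{L^p}\le Cp\,\eps,\qquad\|\mathcal W(R)\|_{L^p}\le Cp\,\eps|\ln\eps| .
\]
With \eqref{reduce}, this proves the exponential bound in \eqref{sharp}.

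Now integrate the second estimate of Proposition \ref{propfl} over $1<h<1/(2\eps)$, with $n=R/\eps$. The integral of its right side is bounded. Adding the two walls, we get
\[
\Big\|\mathcal W(R)-\frac{\sigma_l^2+\sigma_u^2}{2\pi}\,\eps|\ln\eps|\Big\|_{L^2}\le C\eps .
\]
By \eqref{reduce}, this is the first bound in \eqref{sharp}.

Finally $\E W=0$, so $\E u^\eps-v^\eps=\E r$. For deterministic $V$,
\[
\E|u^\eps-V|^2\ge\E|u^\eps-\E u^\eps|^2=\E|u^\eps-v^\eps|^2-|\E r|^2 .
\]
Then \eqref{best} follows from \eqref{sharp} and \eqref{reduce}.
\end{proof}

\section{Positivity of the variance}\label{secopt}

In this section we consider one stationary wall satisfying (H), and $y$ denotes the horizontal variable.

\subsection{Local changes of the wall}

We start with a deterministic lemma. Its second part is a unique continuation property at infinity.

\begin{lemma}\label{lemmom}
Let $\omega,\omega'$ agree outside a compact interval $J$, and let $h=g_\omega-g_{\omega'}$. Let $k\ge0$. If $\int y^jh=0$ for $0\le j<k$, then $\|\jb y^{k+1}h\|_{L^2}\le C(k,J)$. In particular, the moment of order $k$ converges absolutely. If all the moments vanish, then $h=0$.
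\end{lemma}

\begin{proof}
Let $w=\psi_\omega-\psi_{\omega'}$ and $n_m=\sum_{|\beta|\le2}\|y^m\pa^\beta w\|_{L^2(S)}$, with $n_{-1}=0$. By \eqref{sens}, $n_0\le C$. The trace inequality on vertical segments gives $\|y^mh\|_{L^2}\le Cn_m$.

Let $1\le m\le k+1$, and assume that $n_0,\dots,n_{m-1}$ are finite. The quotient $(x^m-y^m)/(x-y)^2$ equals $mx^{m-1}/(x-y)$ plus a polynomial of degree at most $m-2$. The moments of $h$ vanish up to that order. Hence, for $\varphi\in C_c^\infty(\R)^2$,
\begin{equation}\label{comm}
\jb{y^mh,|D|\varphi}-\jb{h,|D|(y^m\varphi)}=-m\jb{y^{m-1}h,\mathcal H\varphi},
\end{equation}
where $\mathcal H$ is the Hilbert transform.

Consider the functional $f(\zeta)=a(y^mw,\zeta)-a(w,y^m\zeta)$ on compactly supported $\zeta\in H^2(S)$. We apply Leibniz's rule to $q$. In the nonlocal part, we use $\gamma(y^m\zeta)=y^m\gamma\zeta+my^{m-1}\zeta e_1$, the same formula for $w$, and \eqref{comm} at orders $m$ and $m-1$. We find
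\[
|f(\zeta)|\le C(m\,n_{m-1}+m^2n_{m-2})\|\zeta\|_{H^2(S)},
\]
with $C$ independent of $m$. The norms of $f$ on the blocks of Lemma \ref{lemloc} therefore satisfy the same bound in $\ell^2$.

If $\zeta\in V_\omega$ is supported away from $J$, then $a(w,y^m\zeta)=0$, so $a(y^mw,\zeta)=f(\zeta)$. Moreover $\sum\jb j^{-2}|y^mw|_j<\infty$ by the Cauchy--Schwarz inequality, since $n_{m-1}$ is finite. We can thus apply Lemma \ref{lemloc} to $y^mw$, with $E$ the set of blocks that meet $J$. Since $K\in\ell^1$, we obtain
\[
n_m\le C(m\,n_{m-1}+m^2n_{m-2})+C^m,\qquad C=C(J).
\]
By induction, $n_m\le C_1^{m+1}m!$ for $m\le k+1$, with $C_1=C_1(J)$. This proves the first claim.

If all moments vanish, the bound holds for all $m$. Then $e^{c|y|}h\in L^2$ for some $c>0$, so $\hat h$ is analytic near the real axis. Its Taylor series at $0$ vanishes, hence $h=0$.
\end{proof}

A \emph{local pair} is a pair $(\omega,\omega')$ of random walls, each with law $\pi$, that agree outside a fixed compact interval $J$. For example, one may draw $\omega'$ from the conditional law given $\cF_{J^c}$, conditionally independently of $\omega$. We call this \emph{resampling over} $J$. Consider the property
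\[
(\mathrm M_k)\qquad\text{for every local pair, }\int y^j(g_\omega-g_{\omega'})\,dy=0\ \text{ almost surely, for }0\le j<k .
\]
The property $(\mathrm M_0)$ is empty.

\begin{lemma}\label{lemstep}
$(\mathrm M_k)$ implies \eqref{Zk}. If in addition $Q_k=0$, then $(\mathrm M_{k+1})$ holds.
\end{lemma}

\begin{proof}
Resample over $J_0$. Since $\E[g_{\omega'}|\omega]$ is $\cF_{J_0^c}$-measurable, $P_0g=P_0\E[g_\omega-g_{\omega'}|\omega]$. By Lemma \ref{lemmom}, $\|\jb y^{k+1}P_0g\|_{L^2}\le C$, and the moments of $P_0g$ of order less than $k$ vanish. Taking $k$ primitives and using Hardy's inequality gives \eqref{Zk}.

Let $Q_k=0$, so that $\hat Z(0)=0$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and let $f=y^k\chi$. By \eqref{spectral},
\[
\E\Big|\int y^k\chi(y/n)\,\tilde g\,dy\Big|^2=\frac1{2\pi}\int t^{2k}|\hat f(t)|^2\;n\,\E|\hat Z(t/n)|^2\,dt .
\]
This tends to $0$ by \eqref{holder} and dominated convergence. Both members of a local pair have law $\pi$. Hence $\int y^k\chi(y/n)(g_\omega-g_{\omega'})\to0$ in $L^2$. By Lemma \ref{lemmom}, the same quantity converges almost surely to the moment of order $k$.
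\end{proof}

\subsection{Interaction of two distant changes}

\begin{proposition}\label{propint}
If $(\mathrm M_k)$ holds for some $k\ge1$, then $Q_k=0$.
\end{proposition}

\begin{proof}
We shall test the total slip against the product of two centered variables at distance of order $N$. By $(\mathrm M_1)$ the result is zero. We then compute it in a second way, and find a term of order $N^{-2k-1}$ that is quadratic in $Q_k$. Lemma \ref{lemfl} is available with this value of $k$.

For a stationary field $h(y)=h(0)\circ\tau_y$, write
\[
\|h\|=\Big(\E\int_0^1|h|^2\Big)^{1/2}=\|h(0)\|_{L^2(\pi)},\qquad h^{[r]}(y)=\E\big[h(y)\,\big|\,\cF_{(y-r,y+r)}\big].
\]
Let $s=k+\frac54$. For large $N$, define $L$ by $L^{k+3/2}=N^s$. Thus $L$ is a power of $N$ with exponent less than $1$. The notation $O(r^{-\infty})$ means $O(r^{-j})$ for every $j$. Constants do not depend on $N$ unless indicated.

\medskip
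\emph{Step 1. Truncation of the kernel.} Let $\theta\in C_c^\infty(\R)$ be even, with $0\le\theta\le1$ and $\theta=1$ near $0$. Split
\[
|D|=\Lambda+\Gamma,\qquad\Gamma=|D|\,\theta(LD).
\]
We also write $\Gamma$ for the kernel of this operator. It is even, and
\begin{equation}\label{Gamma}
\int\Gamma=0,\qquad|\Gamma^{(j)}(z)|\le\frac{C_j}{(L+|z|)^{2+j}},\qquad\Gamma(z)=-\frac1{\pi z^2}+O(N^{-\infty})\ \text{ for }|z|\ge N .
\end{equation}
The symbol of $\Lambda$ is smooth, and $\Gamma$ has norm $O(1/L)$ on $L^2$. So for large $N$, $\Lambda$ satisfies \eqref{kernel} for every $M$, with $C_0=C_0(M)$. Let $\psi^L$ be the solution given by Proposition \ref{propbl} for $a_\Lambda$, and let $g^L=\gamma\psi^L$. We have
\begin{equation}\label{diff}
a_\Lambda(\psi-\psi^L,\zeta)=-2\jb{\Gamma g,\gamma\zeta}.
\end{equation}
By \eqref{azuma}, $\|\Gamma g\|\le CL^{-k-3/2}$. With Lemma \ref{lemloc} for $M=2$ and Minkowski's inequality, we get
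\begin{equation}\label{close}
\|\Gamma g\|+\|g-g^L\|\le CN^{-s}.
\end{equation}

Next, compare $\psi^L$ for $\omega$ and for $\omega$ flattened outside $(1-r,r-1)$, where $r\ge N$. Lemma \ref{lemloc}, now with blocks of length $L$, bounds the difference on the central block by $C_M\sqrt L\,(r/L)^{1-M}$. As $M$ is arbitrary,
\begin{equation}\label{locL}
\|g^L-(g^L)^{[r]}\|=O(r^{-\infty})\qquad\text{uniformly for }r\ge N .
\end{equation}
Using \eqref{close} and \eqref{locL} with $N=r$, we obtain for all $r\ge1$
\begin{equation}\label{locg}
\|g-g^{[r]}\|\le Cr^{-s}.
\end{equation}
We also have
\begin{equation}\label{locG}
\|\Gamma g-(\Gamma g)^{[r]}\|\le Cr^{-s}\qquad(r\ge N).
\end{equation}
To see this, write $\Gamma g=\Gamma\tilde g$ and cut the kernel smoothly between $|z|=r/4$ and $|z|=r/2$. The far part is $O(r^{-k-3/2})$ by \eqref{azuma} and \eqref{Gamma}. In the near part, replace $g$ by $g^{[r/2]}$ and use \eqref{locg}.

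\medskip
\emph{Step 2. The test variable.} Fix $e\in\R^2$ and $f\in C_c^\infty(-1,1)$ with $f\ge0$, $f\neq0$. Let
\[
Y=N^{k-1/2}\int f(y/N)\,e\cdot\tilde g(y)\,dy .
\]
By \eqref{azuma}, $Y$ is bounded in $L^4$. Let $F$ be the variable $\E[Y1_{|Y|\le\ln N}\,|\,\cF_{(-2N,2N)}]$ minus its mean. By \eqref{locg}, $Y$ is within $CN^{k+1/2-s}$ in $L^2$ of an $\cF_{(-2N,2N)}$-measurable variable. Hence
\begin{equation}\label{FY}
\|F-Y\|_{L^2(\pi)}\to0\qquad(N\to\infty).
\end{equation}
Set $F'=F\circ\tau_{20N}$ and $\Theta=FF'$, so that $|\Theta|\le4\ln^2N$.

Let $\omega'$ be obtained by resampling over $J=[-3N,23N]$. The variable $\Theta$ is centered and independent of $\cF_{J^c}$. So $\Theta(\omega)$ is orthogonal to every function of $\omega'$. For a stationary field $h$, define
\[
\db h=\int\E[\Theta\,h(y)]\,dy,\qquad[h]=\int\|h(y,\omega)-h(y,\omega')\|_{L^2}\,dy .
\]
The first integral converges absolutely when $[h]<\infty$. Subtracting the value at $\omega'$, we also see that
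\begin{equation}\label{prod}
\int\big|\E[\Theta\,h_1(y)\cdot h_2(y+z)]\big|\,dy\le4\ln^2N\,\big(\|h_1\|\,[h_2]+[h_1]\,\|h_2\|\big)\qquad\text{for all }z .
\end{equation}

For $|y|>50N$ and $r=|y|/2$, the variable $h^{[r]}(y)$ takes the same value at $\omega$ and $\omega'$. Therefore
\begin{equation}\label{semi}
[h]\le CN\|h\|+C\int_N^\infty\|h-h^{[r]}\|\,dr .
\end{equation}
In particular, $[g]$ and $[g^L]$ are finite.

Call $h$ \emph{small} if $\|h\|\le CN^{-s}$ and $[h]\le CN^{1-s}$. Convolution with $\Gamma$ preserves smallness, since $\|\Gamma\|_{L^1}\le C$. By \eqref{prod}, two small fields satisfy
\begin{equation}\label{small}
\db{h_1\cdot h_2}=O(N^{-2k-3/2}\ln^2N)=o(N^{-2k-1}).
\end{equation}
Set
\[
v=(g^L)^{[N]}-\E g^L,\qquad p=g^L-(g^L)^{[N]},\qquad p'=\tilde g-v .
\]
By \eqref{close}--\eqref{locG} and \eqref{semi}, the fields $p$, $p'$ and $\Gamma g$ are small. So is $\Gamma v=\Gamma g-\Gamma p'$.

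\medskip
\emph{Step 3. Three identities.} First, $(\mathrm M_1)$ gives
\begin{equation}\label{id1}
\db{g_2}=\E\Big[\Theta\int\big(g_2(y,\omega)-g_2(y,\omega')\big)dy\Big]=0 .
\end{equation}

Second,
\begin{equation}\label{id2}
\db{g_2^L}=O(N^{-\infty}).
\end{equation}
Indeed, let $r=\max(N,|y|/2)$. If $y\le10N$, then $F'$ is independent of the pair $(F,(g^L)^{[r]}(y))$. If $y\ge10N$, the same is true with $F$ and $F'$ exchanged. In both cases $\E[\Theta\,(g^L)^{[r]}(y)]=0$, and \eqref{locL} gives \eqref{id2}.

Third, we have the reciprocity relation
\begin{equation}\label{id3}
\db{g_2}-\db{g_2^L}=-2\db{g^L\cdot\Gamma g}.
\end{equation}
To prove it, let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Test the equation for $\psi^L$ with $\chi_n\psi$, and the equation for $\psi$ with $\chi_n\psi^L$. Subtracting,
\[
\int\chi_n\big(g_2-g_2^L+2g^L\cdot\Gamma g\big)=\mathcal C_n(\psi,\psi^L),
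\]
where
\[
\mathcal C_n(w,w')=a_\Lambda(w',\chi_nw)-a_\Lambda(w,\chi_nw')-2\int\chi_n'\,w'(\cdot,0)\,(\Gamma\gamma w)_1 .
\]
Each term of $\mathcal C_n$ contains a derivative of $\chi_n$ or the commutator $[\Lambda,\chi_n]$. For fixed $N$, $\Lambda$ is a pseudodifferential operator of order one with smooth symbol. So $n[\Lambda,\chi_n]$ is of order zero, uniformly in $n$. It follows that
\[
|\mathcal C_n(w,w')|\le\frac{C_N}n\sum_{i,j}\jb{i-j}^{-2}|w|_i|w'|_j .
\]
By Proposition \ref{propbl}, the cell norms of $\psi$ and $\psi^L$ are bounded, and those of their differences between $\omega$ and $\omega'$ are summable. So the values of $\mathcal C_n(\psi,\psi^L)$ at $\omega$ and $\omega'$ differ by at most $C_N/n$. Hence $\E[\Theta\,\mathcal C_n(\psi,\psi^L)]\to0$ as $n\to\infty$, which proves \eqref{id3}.

Now expand
\[
g^L\cdot\Gamma g=(\E g^L)\cdot\Gamma g+p\cdot\Gamma g+v\cdot\Gamma p'+v\cdot\Gamma v .
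\]
We have $\db{\Gamma g}=0$ because $\int\Gamma=0$. By \eqref{prod} and Fubini's theorem, $\db{v\cdot\Gamma p'}=\db{p'\cdot\Gamma v}$. Thus \eqref{small} and \eqref{id1}--\eqref{id3} yield
\begin{equation}\label{upper}
\db{v\cdot\Gamma v}=o(N^{-2k-1}).
\end{equation}

\medskip
\emph{Step 4. Direct computation.} The variable $v(y)$ is $\cF_{(y-N,y+N)}$-measurable. By (H), $\E[FF'\,v(x)\cdot v(y)]$ vanishes unless one of $x,y$ lies in $[-4N,4N]$ and the other in $[16N,24N]$. In that case it factorizes. Set
\[
\mu_N(t)=N^{k+1/2}\,\E[F\,v(Nt)],
\]
which is supported in $[-4,4]$. By \eqref{Gamma},
\begin{equation}\label{double}
N^{2k+1}\db{v\cdot\Gamma v}=-\frac2\pi\iint\frac{\mu_N(t)\cdot\mu_N(t')}{(t-t'-20)^2}\,dt\,dt'+O(N^{-\infty}).
\end{equation}

Let $\varphi\in C_c^\infty(-5,5)^2$. In the expression
\[
\int\varphi\cdot\mu_N=N^{k-1/2}\,\E\Big[F\int\varphi(y/N)\cdot v(y)\,dy\Big],
\]
replacing $v$ by $\tilde g$ costs at most $CN^{k+1/2-s}\|\varphi\|_{L^\infty}$. By \eqref{azuma}, $\mu_N$ is therefore bounded in the dual of $C^k$. By \eqref{FY}, we may also replace $F$ by $Y$ in the limit. The polarized form of \eqref{spectral} then gives
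\[
\int\varphi\cdot\mu_N\longrightarrow\int f^{(k)}\,\varphi^{(k)}\cdot Q_ke .
\]
So $\mu_N\to(-1)^kf^{(2k)}Q_ke$ in the sense of distributions, with supports in $[-4,4]$. The kernel in \eqref{double} is smooth near $[-4,4]^2$, so we can pass to the limit. Integrating by parts,
\[
\lim_{N\to\infty}N^{2k+1}\db{v\cdot\Gamma v}=-\frac{2\,(4k+1)!}\pi\,|Q_ke|^2\iint\frac{f(t)f(t')}{(t-t'-20)^{4k+2}}\,dt\,dt' .
\]
The last integral is positive. By \eqref{upper}, $Q_ke=0$. Since $e$ is arbitrary, $Q_k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thpos}}

Suppose that $\sigma=0$. Then $Q_0=0$ by \eqref{Q0}, so $(\mathrm M_1)$ holds by Lemma \ref{lemstep}. Proposition \ref{propint} and Lemma \ref{lemstep} give $(\mathrm M_k)$ for all $k$, by induction. By Lemma \ref{lemmom}, $g_\omega=g_{\omega'}$ for every local pair. Resampling over $J_0$ shows that $P_0g=0$. Hence $g=\alpha e_2$ almost surely, by \eqref{spectral}.

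Fix such a wall, and let $\omega_0$ be its component containing the upper half-plane. The function $\Phi=\psi+\frac12(y_2)_+^2$ is continuous, biharmonic in $\omega$, and zero outside $\omega$. By \eqref{poisson}, it coincides for $y_2>0$ with a polynomial
\[
\Pi(y_2)=\tfrac12y_2^2+\alpha y_2+\beta .
\]
By analyticity, $\Phi=\Pi$ in $\omega_0$. So $\pa\omega_0$ is contained in $\{\Pi=0\}$, which consists of at most two horizontal lines. Each open strip or half-plane delimited by these lines is thus contained in $\omega_0$ or disjoint from it.

The lowest half-plane is disjoint from $\omega_0$. Let $\{y_2=-h\}$ be the lower edge of the lowest of these regions that is contained in $\omega_0$. This whole line lies in $\pa\omega_0$, hence outside $\omega$. As $\Phi\in H^2_{0,loc}(\omega)$, the trace of $\na\Phi$ on the line vanishes. So $-h$ is a double root of $\Pi$, and $\omega_0=\{y_2>-h\}$. The wall is flat.

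Conversely, if $\omega_0=\{y_2>-h\}$, then $\frac12(y_2+h)_+^2$ solves \eqref{BL2} in $S$, so $g=he_2$. The variable $h$ is translation invariant, hence deterministic by (H). Thus $\sigma=0$. \qed

\end{document}
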